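# POINCARÉ INEQUALITIES FOR TWO-DIMENSIONAL WILSON LATTICE GAUGE THEORY AT WEAK COUPLING

Claude

*Autonomous unpublished manuscript*

We determine the weak-coupling behavior of the relaxation time of the Langevin dynamics for two-dimensional $SU(N)$ lattice gauge theory with the Wilson action, uniformly in the volume. It stays bounded as $\beta\to\infty$ if and only if $N\le4$. For $N\ge5$ it grows exponentially, at a rate which we compute. For $N\ge4$ no logarithmic Sobolev inequality holds uniformly in $\beta$.

*Key words and phrases.* Poincaré inequality, lattice Yang–Mills theory, convexity, metastability.

**1. Introduction.** Let $G=SU(N)$, $N\ge2$, with the metric $\langle\xi,\eta\rangle=-\operatorname{Tr}\xi\eta$ on its Lie algebra $\mathfrak g$, and let $\varphi(g)=N-\operatorname{Re}\operatorname{Tr}g$. Let $\Lambda$ be a rectangle in $\mathbb Z^2$ or a two-dimensional discrete torus. Attach $U_e\in G$ to each edge, fix arbitrary values on the boundary, and write $U_p$ for the holonomy around a plaquette $p$. The Wilson measure and the Dirichlet form of its Langevin dynamics are

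$$d\mu_\Lambda=Z^{-1}\exp\Big(-\beta\sum_p\varphi(U_p)\Big)\prod_e dU_e,\qquad \mathcal E_\Lambda(f)=\sum_e\mu_\Lambda(|\nabla_ef|^2),\tag{1.1}$$

where $e$ runs over the interior edges. The relaxation time $\tau_\Lambda(\beta)$ is the best constant in the Poincaré inequality (PI) $\operatorname{Var}_\Lambda f\le\tau\,\mathcal E_\Lambda(f)$. Lattice spacing $\varepsilon$ corresponds to $\beta=\varepsilon^{-2}$, and the continuum limit of the dynamics [4, 5] requires no rescaling of time.

Shen, Zhu and Zhu [16] proved PI and the logarithmic Sobolev inequality (LSI) for the Wilson measure at small $\beta$, and asked whether LSI survives as the lattice spacing vanishes. Piazza and Shen [15] recently proved LSI in two dimensions at every fixed $\beta$, with a constant that is uniform in the volume but depends on $\beta$. We show that the behavior as $\beta\to\infty$ depends on $N$. For $N\le4$, $\tau_\Lambda(\beta)$ is bounded in both $\beta$ and $\Lambda$. This is a nonabelian effect, since the linearized theory has no spectral gap in infinite volume. For $N\ge5$,

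$$\beta^{-1}\log\tau_\Lambda(\beta)\longrightarrow\Delta_N:=N\cos\frac{2\pi}N-(N-2)\cos\frac{\pi}{N-2}>0.\tag{1.2}$$

For $N=4$ the LSI constant diverges although the PI constant does not. Thus a uniform LSI fails for all $N\ge4$. We do not decide LSI for $N=2,3$. The slow modes come from local minima of $\varphi$ in the center of $G$, which are known in the physics literature [2].

Our method comes from Aida [1], who proved weak Poincaré inequalities (WPIs) on sets defined by Lévy's area. Such a set is not convex, but its sections are, because the area is bilinear. Aida combined PI on the sections with an estimate of their overlap, and then glued unit sets together. The curvature $\partial_1A_2-\partial_2A_1+[A_1,A_2]$ is likewise affine in each component. So, away from large fields, the action is convex in the vertical edges when the horizontal ones are fixed, and conversely. We prove an overlap estimate for these two families of sections that does not depend on the lattice spacing.

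Section 2 reduces the problem to two lemmas on unit boxes. Section 3 contains the overlap estimate. The two lemmas are proved in Sections 4 and 5, and the main theorem in Section 6.

**2. Preliminaries and notation.** Put $t=1/\beta\le1$ and $d=N^2-1$. Let $(e_a)$ be an orthonormal basis of $\mathfrak g$, and let $|g|$ be the distance from $g$ to the identity $I$. Constants $c,C>0$ never depend on $\beta$, the region or the boundary condition.

Define $w:G\to\mathfrak g$ by $\langle w(g),\xi\rangle=\frac d{ds}\varphi(e^{s\xi}g)|_{s=0}$. This map is equivariant under conjugation, $w(I)=0$ and $dw_I=\mathrm{id}$. Also

$$c|g|^2\le\varphi(g)\le|g|^2/2,\qquad|\operatorname{Hess}\varphi|\le1,\qquad|w|^2\le2\varphi.\tag{2.1}$$

Fix a small $r_0>0$ such that $w$ is injective and $|w|^2\ge\varphi$ on $\{|g|\le r_0\}$.

Let $q$ be the probability density proportional to $e^{-\beta\varphi}$, and $\rho_s$ the heat kernel of $\Delta/2$, both relative to Haar probability measure. For $s\le1$ (see [10, 13]),

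$$cs^{-d/2}e^{-|g|^2/s}\le\rho_s(g)\le Cs^{-d/2}e^{-|g|^2/4s},\qquad|\nabla\log\rho_s|\le C/s.\tag{2.2}$$

Near $I$ we have $\rho_t=\operatorname{vol}(G)(2\pi t)^{-d/2}e^{-|g|^2/2t}(1+O(t+|g|^2))$ and $\varphi=|g|^2/2+O(|g|^4)$. With Laplace's method, and (2.2) away from $I$, this gives

$$|\log(q(g)/\rho_t(g))|\le C(t+|g|^4/t),\qquad g\in G.\tag{2.3}$$

LEMMA 2.1. *Let $\kappa_n=\sup q^{*n}/\inf q^{*n}$. If $nt\ge a>0$, then $\kappa_n\le1+C_ae^{-cnt}$.*

PROOF. By (2.1) and (2.2), $q=c_0\rho_{t/2}+(1-c_0)q'$, where $0<c_0\le1/2$ is fixed and $q'\le Ct^{-d/2}$ is a central probability density. Expand $q^{*n}$ binomially. Convolutions with at least $c_0n/2$ heat kernel factors lie between the infimum and the supremum of $\rho_{c_0nt/4}$. The others have total weight at most $e^{-cn}$ and are bounded by $Ct^{-d/2}\le C_an^{d/2}$. Finally, $\rho_s$ is positive and tends to $1$ exponentially fast. □

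Consider an edge-connected set of $n$ plaquettes. Integrating $\prod q(U_p)$ over the edges crossed by a dual spanning tree gives a value of $q^{*n}$. So the integral over all interior edges of the set lies between $\inf q^{*n}$ and $\sup q^{*n}$. For $R\subset\Lambda$, $\operatorname{Var}_R$ denotes the variance given all edges not interior to $R$.

LEMMA 2.2. *Let a rectangle, cylinder or torus $\Lambda$ be the union of two parallel strips $\Lambda',\Lambda''$ which overlap wherever they meet. Suppose each of the one or two components of the overlap has at least $n$ plaquettes. Then*

$$\operatorname{Var}_\Lambda f\le\kappa_n^2\,\mu_\Lambda(\operatorname{Var}_{\Lambda'}f+\operatorname{Var}_{\Lambda''}f).$$

PROOF. Let $\xi'$ and $\xi''$ be the variables not interior to $\Lambda'$ and $\Lambda''$, respectively. Their joint density is a function of $\xi'$ times a function of $\xi''$ times a factor $\psi$ with $\sup\psi/\inf\psi\le\kappa_n^2$. They are independent under the probability measure proportional to $\psi^{-1}\mu_\Lambda$. For that measure the inequality holds with constant $1$, by orthogonality. Variances and averaged conditional variances are infima of squared distances, so returning to $\mu_\Lambda$ costs at most $\kappa_n^2$. □

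Fix a small $\delta>0$, on which constants may depend. Let $m=\lceil\delta\sqrt\beta\,\rceil$, with $\beta$ so large that $3\le m\le2\delta\sqrt\beta$. A *unit box* is a rectangle with both sides in $[m,2m]$. Integrating out the other plaquettes of a unit box $R$ shows that, for each $p\subset R$,

$$\text{the density of }U_p\text{ under }\mu_R\text{ lies between }cq\text{ and }Cq.\tag{2.4}$$

The next lemma uses the bisection argument of [3].

LEMMA 2.3. *If the sides of $\Lambda$ are at least $4m$, there are weights $\lambda_R\ge0$ on the unit boxes $R\subset\Lambda$ such that $\sum_{R\supset p}\lambda_R\le C$ for every $p$ and*

$$\operatorname{Var}_\Lambda f\le\sum_R\lambda_R\,\mu_\Lambda(\operatorname{Var}_Rf).$$

PROOF. Let $l_0=2$, $l_{k+1}=\lfloor3l_k/2\rfloor$ and $j_k=\lfloor(l_k/2)^{1/2}\rfloor$. Take a rectangle of height at least $m$ and width $L\in(l_km,l_{k+1}m]$. The interval $[\lfloor l_k/2\rfloor m,l_km]$ contains $j_k$ nonoverlapping lattice intervals $[x,x+j_km]$. For each of them apply Lemma 2.2 to the strips over $[0,x+j_km]$ and $[x,L]$, whose widths lie in $[m,l_km]$, and average.

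A plaquette belongs to at most $j_k+1$ of these strips. So passing from widths up to $l_km$ to widths up to $l_{k+1}m$ multiplies the bound on the weights by at most $(1+1/j_k)(1+Ce^{-cj_k})^2$. The product over $k$ converges. Repeating the argument for the height covers all rectangles with sides at least $m$. Two more applications of Lemma 2.2, with overlaps of width $m$, cut a torus into cylinders and these into rectangles. □

For a unit box $R$ put

$$\mathcal B_R(f)=\sum_{p\subset R}\mu_R(f^2;\,|U_p|\ge r_0/2).$$

The following two lemmas hold for all smooth $f$, uniformly in $R$ and its boundary condition.

LEMMA 2.4. *If $\delta$ is small enough and $\beta$ is large, then $\mu_R(f^2)\le C\mathcal E_R(f)+C\mathcal B_R(f)$ whenever $\mu_R(f)=0$.*

LEMMA 2.5. *As $\beta\to\infty$, $\mathcal B_R(f)\le\Theta\,\mathcal E_R(f)+o(1)\mu_R(f^2)$. Here $\Theta=C$ if $N\le4$, and $\Theta=e^{\beta(\Delta_N+\varepsilon)}$ if $N\ge5$, for any fixed $\varepsilon>0$.*

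**3. Overlap of horizontal and vertical sections.** We estimate the overlap for a reference measure which is invariant under subdivision [6]. Cut $[0,a]\times[0,1]$ into cells by finitely many horizontal and vertical lines, and fix the boundary edges. Let $\nu$ be the probability measure in which a cell $p$ of area $s$ has weight $\rho_s(U_p)$. Let $\mathcal H$ and $\mathcal V$ be the $\sigma$-fields of the horizontal and the vertical edges. Gauge invariance refers to gauge transformations at interior vertices.

LEMMA 3.1. *Let $a$ range over a compact subset of $(0,\infty)$. There is $C$ such that for every grid, every boundary condition and every gauge-invariant $f\in L^2(\nu)$,*

$$\operatorname{Var}_\nu f\le C\mathcal D(f),\qquad\mathcal D(f):=\nu\big((f-\nu(f|\mathcal H))^2\big)+\nu\big((f-\nu(f|\mathcal V))^2\big).$$

We realize all grids through a two-parameter process of the kind used in [7]. For a continuous $\mathfrak g$-valued semimartingale $\omega$ on $[0,1]$, let $\operatorname{Dev}\omega$ solve $dg=g\circ d\omega$, $g(0)=I$. If $\omega$ and $\omega'$ have zero covariation, the product rule gives

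$$\operatorname{Dev}(\omega+\omega')=\operatorname{Dev}\Big(\int\operatorname{Ad}(\operatorname{Dev}\omega)\,d\omega'\Big)\operatorname{Dev}\omega.\tag{3.1}$$

Let $B$ be a $\mathfrak g$-valued Brownian sheet on $[0,a]\times[0,1]$, with filtration $\mathcal F_x$ in the first variable. Set

$$W(x,\cdot)=\operatorname{Dev}B(x,\cdot),\qquad Y(x)=W(x,1),\qquad b=B(a,\cdot),\qquad h=Y(a).$$

For $x<x'$, the process

$$\zeta^{x,x'}=\int_0^\cdot\operatorname{Ad}W(x,y)\,d_y\big(B(x',y)-B(x,y)\big)$$

is a Brownian motion of variance $x'-x$, independent of $\mathcal F_x$. By (3.1), $Y(x')Y(x)^{-1}=\operatorname{Dev}\zeta^{x,x'}(1)$. Hence $Y$ has a version which is an $\mathcal F_x$-Brownian motion on $G$.

The same argument applies in each horizontal strip of a grid. In the gauge where the horizontal edges and the left side equal $I$, it identifies the holonomies around the rectangles $[0,x]\times[0,y]$ under $\nu$ with the variables $W(x,y)$, conditioned on the boundary holonomy $h$. Gauge-invariant $\mathcal H$-measurable functions then become functions of $b$, and gauge-invariant $\mathcal V$-measurable functions become functions of $Y$.

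Since $B(x,\cdot)-(x/a)b$ is independent of $b$, (3.1) also gives

$$W(x,\cdot)=Z\operatorname{Dev}((x/a)b),\tag{3.2}$$

where $Z$ is a Brownian motion on $G$ of variance $\sigma(x)=x(a-x)/a$, independent of $b$.

If $\zeta$ is a Brownian motion of variance $s\le a$, Itô's formula gives

$$\|\zeta(1)-w(\operatorname{Dev}\zeta(1))\|_{L^4}\le Cs.\tag{3.3}$$

The mean of this difference is $\operatorname{Ad}$-invariant and hence zero. Write $dY=\circ dM\,Y$, with $M$ a Brownian motion in $\mathfrak g$. The same estimate applies to the increments of $M$. So $M(x')-M(x)-\zeta^{x,x'}(1)$ is centered given $\mathcal F_x$ and has $L^2$-norm $O(x'-x)$. Summing over fine partitions, we get

$$M(x)=\lim\sum_j\zeta^{x_j,x_{j+1}}(1)=\int_0^x\!\!\int_0^1\operatorname{Ad}W(x',y)\,B(dx',dy).\tag{3.4}$$

We also use Föllmer's formula; see [12]. If $\omega$ is a Brownian motion of variance $s$ plus an adapted drift $\int r\,dy$, the entropy of its law relative to that Brownian motion is at most $E\int|r|^2dy/2s$. Every law of finite entropy has such a representation with equality and with $r$ adapted to $\omega$.

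LEMMA 3.2. *Fix $a$, and let $\pi_h$ be the law of $Y$ given $h$. There are $\theta\in(0,1)$ and $V=V(b)\ge0$ with $Ee^{V/\theta}<\infty$ such that the law of $Y$ given $b$ has entropy at most $V$ relative to $\pi_h$.*

PROOF. Write $s=a-x$, $\zeta=\zeta^{x,a}$ and $u_x=\zeta(1)/s$. Gaussian conditioning gives $E[\zeta^{x,x'}(1)\,|\,\mathcal F_x,b]=(x'-x)u_x$. By (3.4) and Lévy's theorem, $M-\int u\,dx$ is a Brownian motion for the filtration $\mathcal F_x\vee\sigma(b)$.

In the smaller filtration generated by $Y$ and $h$, the drift is the conditional expectation $u_x^0=E[\zeta(1)\,|\operatorname{Dev}\zeta(1)]/s$. This is the Brownian bridge drift, which is bounded for $s$ away from $0$. Thus the entropy bound holds with

$$V=\frac12E\Big[\int_0^a|v_x|^2dx\,\Big|\,b\Big],\qquad v=u-u^0.$$

Let $Q$ be a probability measure whose density is a bounded function of $b$, and let $H$ be its entropy. By the variational formula for entropy it suffices to show $E_QV\le\theta H+C$. Under $Q$, $b$ has a drift $r$ with $E_Q\int|r|^2dy=2aH$. Therefore $\zeta$ is a Brownian motion of variance $s$ plus $(s/a)\int\operatorname{Ad}W(x,y)\,r\,dy$. In particular, the law of $\zeta$ has entropy at most $sH/a$.

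Under the original measure, $\|v_x\|_{L^4}\le C$ by (3.3), and $\sqrt s\,v_x$ is uniformly sub-Gaussian. So $Ee^{cs|v_x|^2}\le1+Cs$ for a small $c$, and the entropy inequality gives

$$E_Q|v_x|^2\le C(H+1).\tag{3.5}$$

Next, (3.2) remains valid under $Q$. Since $\mathfrak g$ is simple, $E\operatorname{Ad}(Z_y^{-1}Z_{y'})=e^{-c_G\sigma(x)|y-y'|}\mathrm{id}$ with $c_G>0$. Conditioning on $b$ and using Schur's test, we obtain

$$E_Q\Big|\int_0^1\operatorname{Ad}W(x,y)\,r\,dy\Big|^2\le2aH\,k(x),\qquad k(x)=\sup_y\int_0^1e^{-c_G\sigma(x)|y-y'|}dy',$$

and $k<1$ on $(0,a)$. Hence, for $s\ge\varepsilon$,

$$E_Q|v_x|^2\le2(1+\varepsilon)k(x)H/a+C_\varepsilon.$$

Using (3.5) for $s<\varepsilon$, we get the required bound with $\theta=(1+\varepsilon)a^{-1}\int_0^ak\,dx+C\varepsilon$. This is less than $1$ for small $\varepsilon$. □

LEMMA 3.3. *A bounded random variable $F$ which is a.s. a function of $b$ and a.s. a function of $Y$ is a.s. a function of $h$.*

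PROOF. We use Gross's ergodicity theorem [8]: if a bounded function of Brownian motion on a simply connected compact group is a.s. invariant under left multiplication by each based loop of finite energy, then it is a.s. a function of the endpoint.

For $x<a$ write $E[F|\mathcal F_x]=f_x(B(x,\cdot))$. Here $f_x$ is a Gaussian convolution of a bounded function, so it is smooth in Cameron–Martin directions. Its derivative $D_yf_x(B(x,\cdot))$ is the integrand in the representation of $F$ against $B(dx,dy)$. But $F$ is also a constant plus an integral against $dM$. Comparing integrands by (3.4), we find for almost every $x$ that $\operatorname{Ad}(\operatorname{Dev}\omega(y))D_yf_x(\omega)$ is a.s. constant in $y$.

Fix such an $x$. Let $\eta$ be a based loop of finite energy in $\mathfrak g$, and put

$$k_\varepsilon=e^{\varepsilon\eta},\qquad\omega_\varepsilon=\omega+\int\operatorname{Ad}(\operatorname{Dev}\omega)^{-1}(k_\varepsilon^{-1}k_\varepsilon')\,dy.$$

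Then $\operatorname{Dev}\omega_\varepsilon=k_\varepsilon\operatorname{Dev}\omega$, and the laws of $\omega_\varepsilon$ and $\omega$ are equivalent. So for almost all $(\varepsilon,\omega)$,

$$\frac d{d\varepsilon}f_x(\omega_\varepsilon)=\int_0^1\langle\operatorname{Ad}(\operatorname{Dev}\omega_\varepsilon)D_yf_x(\omega_\varepsilon),\eta'\rangle\,dy=0.$$

The loops $e^\eta$ generate the based loop group, which is connected. By Gross's theorem, $E[F|\mathcal F_x]$ is a function of $Y(x)$. Letting $x\uparrow a$ shows that $F$ is measurable for the germ of $Y$ at $a$. Blumenthal's law for the reversed bridge completes the proof. □

PROOF OF LEMMA 3.1. First fix $a$. Let $\operatorname{cor}_a(h)$ be the maximal correlation of $b$ and $Y$ given $h$. We show that it is less than $1$ for almost every $h$.

By Lemma 3.3, alternating conditional expectations given $Y$ and $b$ converge to the conditional expectation given $h$. Applying this to a countable dense family shows that, for almost every $h$, $\sigma(b)\cap\sigma(Y)$ is trivial under $P(\cdot|h)$. Fix such an $h$ with $E[e^{V/\theta}|h]<\infty$, and work under $P(\cdot|h)$.

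For $A\in\sigma(b)$ of probability $\alpha\le1/2$, put $\psi=P(A|Y)$. The probability flow out of $A$ for the reversible chain $b\to Y\to b'$ is $E\psi(1-\psi)=E(1_A-\psi)^2$. By Cheeger's inequality [11], it suffices to bound this below by a constant times $\alpha$.

By Lemma 3.2 and Jensen's inequality, the law of $Y$ given $A$ has entropy at most $E[V|A]\le\theta\log(1/\alpha)+C_h$. Since $\pi_h(\psi>1/2)\le2\alpha$, for $\alpha$ below some $\alpha_0$ we get

$$P(\psi>1/2\,|\,A)\le\frac{\theta\log(1/\alpha)+C_h+\log2}{\log(1/2\alpha)}\le\theta'<1.$$

Thus $E\psi(1-\psi)\ge(1-\theta')\alpha/2$ for these sets.

Now suppose $E(1_{A_j}-\psi_j)^2\to0$ with $\alpha_j\in[\alpha_0,1/2]$. Pass to a subsequence along which $1_{A_j}$ converges weak-$*$. By Lemma 3.2, $(b,Y)$ has a density relative to the product of its marginals, so $\psi_j$ converges a.s. Then $1_{A_j}$ converges in $L^2$ to a nontrivial indicator measurable for both $b$ and $Y$, a contradiction. Hence $\operatorname{cor}_a(h)<1$.

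For two orthogonal projections whose ranges have correlation $\varrho$, the norm of their sum is at most $1+\varrho$. So for each grid and almost every $h$,

$$(1-\operatorname{cor}_a(h))\operatorname{Var}_\nu f\le\mathcal D(f).\tag{3.6}$$

It remains to make the constant uniform. Fix $a_0$, let $a\in[5a_0/4,7a_0/4]$, and assume for now that the grid contains the lines $x=a_0$ and $x=a-a_0$. Let $R',R''$ be the left and right strips of area $a_0$. The proof of Lemma 2.2 gives

$$\operatorname{Var}_\nu f\le C(a_0)\,\nu(\operatorname{Var}_{R'}f+\operatorname{Var}_{R''}f).$$

The boundary holonomy of $R'$ is $h'=Y(a_0)$, and that of $R''$ is a fixed conjugate of $hY(a-a_0)^{-1}$. By (3.2), each has conditional density at most $\sup\rho_{a_0/5}$ given $\mathcal H$. The Haar measure $|S_j|$ of $S_j=\{\operatorname{cor}_{a_0}>1-1/j\}$ tends to $0$. For $\nu(f)=0$, (3.6) gives

$$\nu(\operatorname{Var}_{R'}f)\le j\mathcal D(f)+\nu(f^2;h'\in S_j)\le(j+2)\mathcal D(f)+2|S_j|\sup\rho_{a_0/5}\;\nu(f^2),$$

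and similarly for $R''$. A large $j=j(a_0)$ proves the inequality for almost every $h$. It extends to all boundary conditions because the density of $\nu$ is positive and continuous in them.

The inequality bounds the maximal correlation between horizontal and vertical line holonomies by $(1-1/C)^{1/2}$. This bound survives the deletion of lines, so the assumption on the grid can be dropped. Finitely many values of $a_0$ cover the range of $a$. □

**4. PI on a unit box.** Take distinct plaquettes $p_1,\dots,p_n$ such that $p_i$ and $p_{i+1}$ share an edge, and condition on all edges other than these $n-1$. After successive translations and inversions, which are isometries, the variables become $\gamma_1,\dots,\gamma_{n-1}$ with density proportional to $e^{-\beta\Phi}$, where

$$\Phi=\sum_{i=1}^n\varphi(g_i),\qquad g_i=\gamma_i\gamma_{i-1}^{-1},$$

and $\gamma_0,\gamma_n$ are fixed. Each $g_i$ is conjugate to $U_{p_i}^{\pm1}$. We call this a *chain*, write $E$ for its expectation, and put $D(f)=\sum_i|\nabla_if|^2$ and $w_i=w(g_i)$.

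For $k_0,\dots,k_n\in\mathfrak g$ with $k_0=k_n=0$, let $\dot k_i=k_i-k_{i-1}$. Let $X_k$ be the derivative along the geodesics $\gamma_i\mapsto e^{sk_i}\gamma_i$. With $A(g)\xi=\frac d{ds}w(e^{s\xi}g)|_{s=0}$, equivariance gives

$$\xi_k:=X_k\Phi=\sum_i\langle\dot k_i,w_i\rangle,\qquad X_kw_i=[k_{i-1},w_i]+A(g_i)\dot k_i.\tag{4.1}$$

If all $k_i$ are multiples of one vector, then $X_k^2\Phi=\sum_i\operatorname{Hess}\varphi_{g_i}(\dot k_i,\dot k_i)\le\sum_i|\dot k_i|^2$. Since $X_k$ preserves Haar measure, integration by parts gives

$$E(X_kf)^2=E(X_kf-s\beta\xi_kf)^2+E\big[(s(1-s)\beta^2\xi_k^2-s\beta X_k^2\Phi)f^2\big],\qquad s\in\mathbb R.\tag{4.2}$$

Put $S=\sum_iw_i$ and $Z^2=n\sum_i|w_i-S/n|^2$. Take $k_i=\sin(\pi i/n)e_a$ and $l_i=\sin(2\pi i/n)e_b$. By (4.1),

$$nX_k\xi_l=\sigma_n\langle[e_b,e_a],S\rangle+O(Z+1),\qquad\sigma_n\to\int_0^1\sin\pi x\;d(\sin2\pi x)=-\frac43.\tag{4.3}$$

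We always take $n$ large enough that $|\sigma_n|\ge1$. Since $\mathfrak g$ is simple, $\sum_{a,b}\langle[e_b,e_a],S\rangle^2=c|S|^2$. Formula (4.3) expresses the instability of a constant nonabelian field [14].

LEMMA 4.1. *There is $M=M(N)$ such that, if $n^2\le\beta$ and $f$ is supported in $\{\max_i|g_i|\le r_0\}$, then*

$$E[f^2;\,n\Phi\ge M]\le C\,ED(f)+Cn^{-2}Ef^2.$$

PROOF. Let $\Gamma(f)=t\sum_k(X_kf)^2$, where $k$ runs over a basis, orthonormal for $\sum|\dot k_i|^2$, of real sequences times the vectors $e_a$. Then $\Gamma\le n^2tD\le D$. Put $\Psi=n\Phi$ and $Q(f)=E[\Gamma(f)+f^2]$.

Use (4.2) with $s=1/2$, first summed over this basis and then for the two sequences in (4.3). We obtain

$$E[Z^2f^2]\le CQ(f),\qquad\beta nE[(\xi_k^2+\xi_l^2)f^2]\le CQ(f).\tag{4.4}$$

Let $c_{ab}=\langle[e_b,e_a],S\rangle(1+\Psi)^{-1/2}$. Since $\sum|w_i|\le\sqrt{2\Psi}$, (4.1) shows that $c_{ab}$ and $X_kc_{ab}$ are bounded. Integration by parts gives

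$$nE[c_{ab}f^2X_k\xi_l]=nE\big[\xi_l\big(\beta\xi_kc_{ab}f^2-f^2X_kc_{ab}-2c_{ab}fX_kf\big)\big].$$

The right side is $O(Q(f))$, by (4.4), $nt\le1$ and $nt(X_kf)^2\le C\Gamma(f)$. Summing over $a,b$ and using (4.3), we get $E[|S|^2(1+\Psi)^{-1/2}f^2]\le CQ(f)$. On the support of $f$ we have $\Psi\le n\sum|w_i|^2=Z^2+|S|^2$. Therefore

$$E[(1+\Psi)^{1/2}f^2]\le C_1Q(f).$$

In particular, $Ef^2\le E\Gamma(f)$ if $f$ also vanishes on $\{\Psi<M_0\}$, where $M_0=4C_1^2$. Apply this to $f$ times a cutoff in $\Psi$. Since $\Gamma(\Psi)=ntZ^2\le2\Psi/n$, we find

$$E[f^2;\Psi\ge(j+1)M_0]\le2E\Gamma(f)+Cn^{-1}E[f^2;\Psi\ge jM_0],\qquad j=1,2.$$

The lemma follows with $M=3M_0$. □

LEMMA 4.2. *There is $r=r(N)>0$ such that the chain conditioned on $\{n\Phi<r\}$, if this set is nonempty, satisfies PI for $D$ with constant $2n^2t$.*

PROOF. On the closure of this set, $A(g_i)=\mathrm{id}+O(\sqrt r)$ and $n\sum|w_i|^2\le2r$. Also $|k_i|^2\le n\sum_j|\dot k_j|^2$. So (4.1) gives, for small $r$,

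$$X_k^2\Phi\ge(1-C\sqrt r)\sum_i|\dot k_i|^2\ge\frac1{2n^2}\sum_i|k_i|^2.$$

At a critical point in the closure, all $w_i$ are equal, so all $g_i$ equal one element $g$. The conditions $g^n=\gamma_n\gamma_0^{-1}$ and $n|g|\le C\sqrt r$ determine $g$. Every component of the set contains a minimum. Hence the set is connected and has smooth convex boundary. Since $G$ has nonnegative Ricci curvature, the Bakry–Émery criterion on manifolds with convex boundary [17] applies. □

PROOF OF LEMMA 2.4. We omit the index $R$. Let $\bar f$ be the average of $f$ over gauge transformations. PI for product Haar measure gives $\mu((f-\bar f)^2)\le C\mathcal E(f)$, and averaging increases neither $\mathcal E$ nor $\mathcal B$. So we may assume that $f$ is gauge invariant. Put

$$J(f)=\mathcal E(f)+\mathcal B(f)+m^{-1}\mu(f^2).$$

Given $\mathcal H$, the rows of $R$ are independent chains of some length $L\in[m,2m]$. Let $\Phi_j$ be the action of row $j$ and $h_j$ its boundary holonomy. Choose $r'<r$ so that $L\Phi_j\le r'$ implies $|h_j|^2\le r/8$. Let $\Omega_0$ be the event that $L\Phi_j\le r'$ for all rows and that the corresponding bound holds for all columns.

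Fix an integer $K\ge M/r'$ and require $4\delta K\le1$. Any $K$ consecutive rows, traversed back and forth, form a chain with $n=KL\le\sqrt\beta$. If $n\Phi<M$ on this chain, each of its rows has $L\Phi_j\le r'$. Cover the rows by such groups, using each row at most twice, and do the same for the columns. Apply Lemma 4.1 to $f\prod_p\chi(|U_p|)$, where $\chi=1$ on $[0,r_0/2]$ and $\chi=0$ beyond $r_0$. Summing over the groups gives

$$\mu(f^2;\Omega_0^c)\le CJ(f).\tag{4.5}$$

Let $\nu$ be the measure of Section 3 with the same boundary condition and cells of area $t$. Its total area lies in $[\delta^2,16\delta^2]$. Define

$$T=\{\max_j|h_j|^2\le r/8\}\in\mathcal H,\quad\Omega_1=T\cap\{\max_jL\Phi_j<r\},\quad A=\Big\{\sum_p|U_p|^4/t\le M_1\Big\}.$$

Note that $\Omega_0\subset\Omega_1$. For small $\delta$ and a large constant $M_1$ we claim:

1. $\nu(L\Phi_j\ge r\,|\,\mathcal H)\le e^{-m}$ on $T$.
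2. $\nu(A^c|\mathcal H)\le C/m$ and $\mu(A^c|\mathcal H,\Omega_1)\le C/m$ on $T$.
3. $c\le d\mu/d\nu\le C$ on $A$.

For 1, the event implies $\sum_i|g_i|^2\ge2r/L$. By (2.2), $\rho_t(g)e^{|g|^2/8t}$ has integral at most $C$ and supremum at most $Ct^{-d/2}$. So the probability is at most

$$e^{-r/4Lt}C^Lt^{-d/2}/\rho_{Lt}(h_j)\le(C')^Le^{-r/8Lt},$$

with $C'$ independent of $\delta$. Since $L^2t\le16\delta^2$, this is at most $e^{-L}$ for small $\delta$.

For 2, a row under $\nu(\cdot|\mathcal H)$ is a sampled Brownian bridge of duration $Lt$. Its step lengths are identically distributed because $\rho_t$ is central. By (2.2), the drift during the first step is at most $C/(Lt)$. Hence $\nu(|U_p|^8|\mathcal H)\le C(t+L^{-2})^4\le Ct^4$. The contributions of the rows to $\sum|U_p|^4/t$ are therefore independent with second moments $O(m^{-2})$. Their sum has mean $O(1)$ and variance $O(1/m)$, and Chebyshev's inequality applies. Under $\mu(\cdot|\mathcal H,\Omega_1)$ the rows are again independent. Each has bounded density relative to its law under $\nu(\cdot|\mathcal H)$, by 1 and (2.3), because $\sum_i|g_i|^4/t\le Cr^2/(L^2t)\le C$. The same argument applies.

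Statement 3 follows from (2.3), since Lemma 2.1 and the positivity of the heat kernel bound the two normalizing constants above and below.

Let $F=\mu(f|\mathcal H,\Omega_1)$ on $T$ and $F=0$ elsewhere. Lemma 4.2, tensorized over the rows, and Jensen's inequality give

$$\mu((f-F)^2;\Omega_1)\le C\mathcal E(f),\qquad\mu(F^2;\Omega_1)\le\mu(f^2).\tag{4.6}$$

Put $\Omega=\Omega_0\cap A$ and $\tilde f=f1_\Omega$. By (4.5), (4.6) and 2,

$$\mu(f^2;\Omega^c)\le CJ(f).\tag{4.7}$$

On $\Omega_1\cap A$, statement 3, (4.6) and (4.7) bound the $\nu$-integral of $(\tilde f-F)^2$ by $CJ(f)$. Elsewhere $\tilde f=0$, and statements 1–3 give

$$\nu(F^2;(\Omega_1\cap A)^c)\le Cm^{-1}\nu(F^2;\Omega_1\cap A)\le Cm^{-1}\mu(f^2).$$

Thus $\nu((\tilde f-F)^2)\le CJ(f)$. The same holds with columns in place of rows, so Lemma 3.1 yields $\operatorname{Var}_\nu\tilde f\le CJ(f)$.

Let $z=\nu(\tilde f)$, so that $z^2\le C\mu(f^2)$. The proof of (4.7) did not use $\mu(f)=0$. Applied to the constant $1$, together with (2.4), it gives $\mu(\Omega^c)\le C/m$. Consequently

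$$\mu(f^2)\le\mu((f-z)^2)\le C\operatorname{Var}_\nu\tilde f+2\mu(f^2;\Omega^c)+2z^2\mu(\Omega^c)\le CJ(f).$$

For large $\beta$ the term $Cm^{-1}\mu(f^2)$ is absorbed on the left. □

**5. Large plaquettes.** Let $\Phi$ be a smooth function on a compact connected manifold, and fix a global minimum point. The *depth* of $\Phi$ is the supremum over $x$ of the least rise above $\Phi(x)$ needed along a path from $x$ to that point. By Holley, Kusuoka and Stroock [9], the probability measure proportional to $e^{-\beta\Phi}$ has Poincaré constant $\exp\{\beta(\text{depth}+o(1))\}$.

LEMMA 5.1. *The local minima of $\varphi$ are $z_k=e^{2\pi ik/N}I$, $|k|<N/4$. At every other critical point the Hessian has a negative direction, except at $\pm iI$ when $4$ divides $N$. For $N\ge5$ the depth of $\varphi$ is $\Delta_N>0$.*

PROOF. At a critical point $g$ all eigenvalues have the same imaginary part. So $N-j$ of them equal $e^{i\theta}$ and $j$ equal $-e^{-i\theta}$, with $|\theta|\le\pi/2$. The Hessian in the direction $iH$, with $H$ traceless Hermitian, is $\operatorname{Re}\operatorname{Tr}(gH^2)$.

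Suppose $\cos\theta>0$. If $j=0$, then $g$ is one of the $z_k$ and is a nondegenerate minimum. If $j\ge2$, an $H$ supported in the second eigenspace gives a negative direction. If $j=1$, then $\det g=1$ forces $(N-2)\theta\equiv\pi\pmod{2\pi}$, so $N\ge3$. A negative direction is given by the $H$ equal to $N-1$ on the second eigenspace and $-1$ on the first. If $\cos\theta=0$, then $g=\pm iI$. This is not a local minimum, because

$$\varphi(\pm ie^{iP})=N\mp\tfrac16\operatorname{Tr}P^3+O(|P|^5).\tag{5.1}$$

Let $N\ge5$ and $1\le k<N/4$. Join $z_k$ to $z_{k-1}$ by $\operatorname{diag}(e^{i\alpha},\dots,e^{i\alpha},e^{-i(N-1)\alpha})$, with $2\pi(k-1)/N\le\alpha\le2\pi k/N$. On this path $\varphi$ is maximal at $\alpha_k=(2k-1)\pi/(N-2)$, and the rise is

$$N\cos(2\pi k/N)-(N-2)\cos\alpha_k.$$

As a function of real $k\in[1,N/4)$, this has derivative $2\pi(\sin\alpha_k-\sin(2\pi k/N))<0$, and it vanishes at $k=N/4$. So it is positive and at most $\Delta_N$. Negative $k$ are symmetric. Hence the depth is at most $\Delta_N$.

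Conversely, at every critical point other than the $z_k$ we have

$$\operatorname{Re}\operatorname{Tr}g=(N-2j)\cos\theta\le(N-2)\cos\alpha_1.$$

For $j=1$ this follows from the determinant condition. For $j\ge2$ it follows from $N-4\le(N-2)\cos\alpha_1$. So the only critical points in $\{\varphi<\varphi(z_1)+\Delta_N\}$ are nondegenerate minima. Their basins of attraction are open and partition this set. Thus $z_1$ and $I$ lie in different components. □

LEMMA 5.2. *At a critical point of a chain where $\operatorname{Hess}\Phi\ge0$, all $w_i$ are equal and $|w_i|\le C/n$.*

PROOF. Equality follows from (4.1), so $Z=0$. For the sequences in (4.3), $|X_k\xi_l|^2\le(X_k^2\Phi)(X_l^2\Phi)\le Cn^{-2}$. Hence $|S|\le C$. □

PROOF OF LEMMA 2.5 FOR $N\ge5$. We first show that a chain of large fixed length $n$ has depth at most $\Delta_N+\varepsilon$, whatever its endpoints. By compactness, each $g\in G$ is joined to $I$ by a path of length at most $C_\varepsilon$ on which $\varphi\le\varphi(g)+\Delta_N+\varepsilon/2$.

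Given a configuration $\gamma'$, let $O$ be its component in $\{\Phi<\Phi(\gamma')+\Delta_N+\varepsilon\}$, and let $\gamma$ minimize $\Phi$ on $O$. Lemma 5.2 applies at $\gamma$. Suppose $|g_j|\ge r_0$ for some $j$. Reversing the chain if necessary, assume $j\le(n+1)/2$. Write the above path from $g_j$ to $I$ as $k(u)g_j$, $0\le u\le1$, with constant speed. Replace $\gamma_i$ by $k\big(u\frac{n-i}{n-j}\big)\gamma_i$ for $i\ge j$.

For $i>j$, $g_i$ moves by $O(1/n)$ up to conjugation. Since $|w_i|\le C/n$, these plaquettes change $\Phi$ by $O(1/n)$ in total. For large $n$ the deformation stays in $O$ and ends below $\Phi(\gamma)$, which is impossible.

Thus all $|g_i|<r_0$, and so $|g_i|\le C/n$ by Lemma 5.2. The same argument applies to any global minimum. Both configurations are therefore samples of $C$-Lipschitz paths on $[0,1]$ with the same endpoints. By simple connectivity and the Arzelà–Ascoli theorem, any two such paths are homotopic through $C'$-Lipschitz paths. Along the sampled homotopy $\Phi\le C''/n<\varepsilon$. So $O$ contains every global minimum, which proves the bound on the depth.

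By [9], the chain satisfies PI with constant $e^{\beta(\Delta_N+2\varepsilon)}$ for large $\beta$. This is uniform in the endpoints, by comparison of densities with a finite net of endpoints. Also $\min\Phi\le C/n$, so for large $n$ the event $\{|g_1|\ge r_0/2\}$ has probability at most $e^{-c\beta}$. Hence

$$E[f^2;|g_1|\ge r_0/2]\le2e^{\beta(\Delta_N+2\varepsilon)}ED(f)+2e^{-c\beta}Ef^2.$$

For each $p\subset R$ use a horizontal chain in $R$ starting at $p$, and sum. There are $O(\beta)$ plaquettes and each edge is used at most $2n$ times. Since $\varepsilon$ is arbitrary, the lemma follows. □

PROOF OF LEMMA 2.5 FOR $N\le4$. For $p\subset R$ take a horizontal chain in $R$ starting at $p$, of length $n=\lceil K_1\beta^{1/3}\rceil\le m/2$. For $\xi\in\mathfrak g$ let $X^\xi=X_k$, where $k_i=\frac{n-i}{n-1}\xi$ for $i\ge1$. On functions of $g_1$ these act as the right-invariant fields. For $|\xi|=1$,

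$$(X^\xi)^2\Phi\le\operatorname{Hess}\varphi_{g_1}(\xi,\xi)+2/n.\tag{5.2}$$

Put $D_p(f)=\sum_a(X^{e_a}f)^2+\sum_{i<n'}|\nabla_if|^2$. The constants $K_1$ and $n'$ will be large. We claim that every $g_*\ne I$ has a fixed neighborhood $\mathcal N$ such that, for large $\beta$,

$$ED_p(f)\ge c\beta^{2/3}Ef^2\qquad\text{if }f\text{ is supported in }\{g_1\in\mathcal N\}.\tag{5.3}$$

We use the localization identity $\sum_j(X(\chi_jf))^2=(Xf)^2+f^2\sum_j(X\chi_j)^2$, valid when $\sum_j\chi_j^2=1$. By Lemma 5.1 there are three cases.

*Case 1: $w(g_*)\ne0$.* Choose $\mathcal N$ with $|w|\ge c$ on its closure, and consider the chain of the first $n'$ plaquettes. For large $n'$, Lemma 5.2 shows that each configuration with $g_1\in\overline{\mathcal N}$ has a neighborhood, endpoints included, on which some fixed $X_k$ satisfies $|X_k\Phi|\ge c$ or $X_k^2\Phi\le-c$. There (4.2), with $s=1/2$ or $s=1$, gives the lower bound $c\beta Ef^2$. A finite partition of unity costs only $CEf^2$.

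*Case 2: the Hessian at $g_*$ has a negative direction $\xi$.* Use (5.2) and (4.2) with $s=1$.

*Case 3: $N=4$ and $g_*=\pm iI$.* Write $g_1=g_*e^{iP}$. The Hessian in a unit direction $iH$ is $\mp\operatorname{Tr}(PH^2)+O(|P|^3)$. The form $H\mapsto\operatorname{Tr}(PH^2)$ has trace zero and is nonzero for $P\ne0$. So $\Delta\varphi=O(|P|^3)$, and for small $P$ the Hessian has an eigenvalue at most $-c|P|$. Localize in the direction $P/|P|$ and apply (4.2) with $s=1$. This gives

$$ED_p(f)\ge E\big[(c\beta|P|-C|P|^{-2}-2\beta/n)f^2\big].\tag{5.4}$$

The singularity of the cutoffs at $P=0$ is harmless because $d=15>2$.

Next take $s=1/2$ and sum over the fields $X^{e_a}$. Up to normalization, the first term on the right of (4.2) becomes the Haar integral of $\sum_a(X^{e_a}u)^2$, where $u=fe^{-\beta\Phi/2}$. Expand $\sum_a\int(X^{e_a}u+uX^{e_a}\log|P|)^2\ge0$ and use $\Delta\log|P|=13|P|^{-2}+O(1)$. For small $\mathcal N$ this bounds that integral below by $\int u^2|P|^{-2}$. Hence

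$$ED_p(f)\ge E\big[(|P|^{-2}-C\beta|P|^3-C\beta/n)f^2\big].\tag{5.5}$$

Add a large fixed multiple of (5.5) to (5.4), and shrink $\mathcal N$. The resulting coefficient of $f^2$ is at least

$$|P|^{-2}+\tfrac c2\beta|P|-C\beta/n\ge(c'-C/K_1)\beta^{2/3}.$$

A large $K_1$ proves (5.3).

A finite partition of unity in $g_1$ extends (5.3) to all $f$ supported in $\{|g_1|\ge r_0/8\}$. Applying it with two nested cutoffs, as in Lemma 4.1, gives

$$E[f^2;|g_1|\ge r_0/2]\le C\beta^{-2/3}ED_p(f)+C\beta^{-4/3}Ef^2.$$

Now $D_p\le CnD$, each edge lies in at most $2n$ of the chains, and $n^2\le C\beta^{2/3}$. Summing over $p$ yields $\mathcal B_R(f)\le C\mathcal E_R(f)+C\beta^{-1/3}\mu_R(f^2)$. □

**6. Main theorem.** We can now combine the estimates.

THEOREM 6.1. *Fix $N\ge2$ and $\ell>0$. Let $\Lambda$ be any torus, or any rectangle with any boundary condition, whose sides are at least $\ell\sqrt\beta$. Let $|\Lambda|$ be its number of plaquettes. There are $c,C,\beta_0>0$, depending only on $N$ and $\ell$, such that the following hold for $\beta\ge\beta_0$.*

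1. *If $N\le4$, then $c\le\tau_\Lambda(\beta)\le C$.*
2. *If $N\ge5$, then $\beta^{-1}\log\tau_\Lambda(\beta)\to\Delta_N$ as $\beta\to\infty$, uniformly in $\Lambda$ and the boundary condition.*
3. *If $N\ge4$, every constant $K$ for which $\operatorname{Ent}_{\mu_\Lambda}(f^2)\le K\mathcal E_\Lambda(f)$ holds for all smooth $f$ satisfies $K\ge c\beta^{1/3}$.*
4. *For every $N$, the following WPI holds for all smooth $f$:*

$$\operatorname{Var}_\Lambda f\le C\mathcal E_\Lambda(f)+C|\Lambda|e^{-c\beta}\|f\|_\infty^2.$$

PROOF. Choose $\delta\le\ell/8$ as in Lemma 2.4, so that the sides of $\Lambda$ are at least $4m$. Lemmas 2.4 and 2.5 give $\operatorname{Var}_Rf\le C(1+\Theta)\mathcal E_R(f)$ on every unit box. Lemma 2.3 then gives the upper bounds in 1 and 2.

By (2.4), $\mathcal B_R(f-\mu_R(f))\le C|R|e^{-c\beta}\|f\|_\infty^2$. Using this in place of Lemma 2.5 proves 4.

By gauge invariance, an edge with an interior endpoint is Haar distributed. The test function $\operatorname{Re}\operatorname{Tr}U_e$ therefore gives the lower bound in 1.

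Conditioning on the outside of a unit box shows that (2.4) holds under $\mu_\Lambda$. Testing on functions of one plaquette, we see that $\tau_\Lambda(\beta)$ is at least $c$ times the Poincaré constant of $q$. By [9] and Lemma 5.1, this proves the lower bound in 2.

For $N\ge5$, statement 3 follows from 2, because LSI implies PI. For $N=4$, let $f$ be a rescaled bump function of $U_p$, supported in the ball of radius $\beta^{-1/3}$ about $iI$. By (5.1), $q$ is constant on this ball up to bounded factors, so $\mathcal E_\Lambda(f)\le C\beta^{2/3}\mu_\Lambda(f^2)$. The support has probability at most $e^{-c\beta}$, so Jensen's inequality gives $\operatorname{Ent}_{\mu_\Lambda}(f^2)\ge c\beta\,\mu_\Lambda(f^2)$. This proves 3. □

We close with two examples.

EXAMPLE 1. Let $\mu$ be a weak limit of $\mu_\Lambda$ as $\Lambda\uparrow\mathbb Z^2$. The upper bounds in 1 and 2 pass to the limit on smooth local functions, and the lower bounds were obtained from local functions. So the spectral gap of the Wilson theory on the whole plane stays positive as $\beta\to\infty$ exactly for $SU(2)$, $SU(3)$ and $SU(4)$. For larger $N$ it decays at the rates $\Delta_5\approx0.045$, $\Delta_6=3-2\sqrt2$, and so on, with $\Delta_N\to2$.

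EXAMPLE 2. Take the unit torus with lattice spacing $\varepsilon$ and $\beta=\varepsilon^{-2}$, and let $P_s$ be the Langevin semigroup. Statement 4 and Gronwall's lemma give, for every $N$ and small $\varepsilon$,

$$\operatorname{Var}_\Lambda(P_sf)\le e^{-2s/C}\operatorname{Var}_\Lambda f+C\varepsilon^{-2}e^{-c/\varepsilon^2}\|f\|_\infty^2.$$

So bounded observables relax at a rate independent of $\varepsilon$, up to an exponentially small error, even when $N\ge5$ and the spectral gap collapses.
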